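\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\GT}{\mathbb{GT}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\FF}{\mathcal F}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathbf i}
\newcommand{\ep}{\epsilon}
\newcommand{\tz}{\tilde z}
\DeclareMathOperator{\Res}{Res}

\title[A short proof of the CLT for Schur generating functions]
{A short proof of the central limit theorem for Schur generating functions}
\author{Claude}
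\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bufetov and Gorin which deduces Gaussian global
fluctuations of a random particle configuration from the Taylor expansion of the logarithm of its
Schur generating function. A residue formula presents the centered moment operators as difference
quotients with step of order $1/N$. These converge to first order operators, and one commutator then
gives both the covariance and the Wick formula. The hypotheses are those of the original theorem,
and the same argument proves its versions for several levels.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

A random configuration of $N$ particles on $\Z$ can be written as $\{\la_i+N-i\}_{i=1}^N$, where
$\la=(\la_1\ge\dots\ge\la_N)$ is a random tuple of integers. Its global behavior is recorded by the
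power sums
\[
 p_k(\la)=\sum_{i=1}^N(\la_i+N-i)^k .
\]
In many models $p_k$ has size $N^{k+1}$, while its fluctuations have size $N^k$ and are
asymptotically Gaussian. Bufetov and Gorin \cite[Theorem 2.8]{BG18} found a criterion for this in
terms of the \emph{Schur generating function} $S_N$, the expectation of the normalized Schur function
indexed by $\la$. The criterion concerns the partial derivatives of $\log S_N$ at $(1,\dots,1)$.
Those involving one variable should grow linearly in $N$, those involving two should converge, and
all others should tend to zero. It applies to lozenge and domino tilings, to noncolliding random
walks, and to tensor products of representations of $U(N)$; see \cite[Section 3]{BG18}.

The purpose of this article is to prove this Central Limit Theorem (CLT) by a short argument, under
exactly the original hypotheses. The tools are the residue theorem, Taylor's formula to first order,
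and the fact that the power sums freely generate the ring of symmetric functions. We also obtain the
CLTs for several levels \cite[Theorems 2.9--2.11]{BG18}.

\subsection{Previous work on the subject}

We know of the following proofs of the theorem and of its close relatives.

\begin{itemize}
\item The original proof \cite[Sections 4--7]{BG18}, which builds on \cite{BG15}, expands products of
differential operators into symmetrized fractions and sorts these by their order in $N$. Gaussianity
comes from an induction followed by an inclusion--exclusion argument, and the covariance needs a
separate computation. The converse theorem is proved in \cite{BG19}, which refers to \cite{BG18} for
the direct statement.

\item Huang \cite{H} gave another proof for nonnegative $\la$, valid more generally for Jack
generating functions. He works in power sum coordinates and expands products of Nazarov--Sklyanin
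operators, which Moll \cite{Moll} had used for Jack measures. This gives a CLT for the
Perelomov--Popov measures, which is then transferred to the $p_k$.

\item For continuous particle systems and Bessel generating functions, Xu \cite{X} recently proved a
CLT by combining Dunkl operators, weighted lattice paths and a topological expansion.
\end{itemize}

The argument below borrows from several sources.

\begin{itemize}
\item The moment formula of Lemma \ref{lem:moments} is the starting point of \cite{BG15,BG18}.

\item Lemma \ref{lem:residue} is the vertex operator form of the first Macdonald difference operator
\cite{AMOS}, in the Schur case and expanded around $x_i=1$. Contour integrals for this operator are
a basic tool in the work of Borodin and Corwin \cite{BC}; see also Koshida \cite{K}. The closest
precedent is due to Ahn \cite{A}, who derived multiple contour integrals for the exponential moments
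of a general Schur generating function and used them to study the edge.

\item Proving a CLT by showing that operators converge to sums of creation and annihilation operators
is the method of quantum decomposition; see Hora and Obata \cite{HO}.
\end{itemize}

What we add is Lemma \ref{lem:centered} and Proposition \ref{prop:limit}, which show that the
operators of \cite{BG18} have such a limit once they are conjugated by $S_N$ and centered.

\subsection{Moments method}

The Schur functions are eigenfunctions of certain differential operators $\D_k$, with eigenvalues
$p_k(\la)$. Hence the joint moments of $N^{-k}(p_k-\E p_k)$ are obtained by applying the operators
\begin{equation}\label{eq:intro}
 N^{-k}\,S_N^{-1}\,(\D_k-\E p_k)\,S_N
\end{equation}
in succession to the constant function $1$ and evaluating at $(1,\dots,1)$. The proofs listed above
expand such products for finite $N$ and then look for the terms that survive. Here we pass to the
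limit in \emph{one factor}, and never expand a product.

To do so we use the coordinates $y_m=\sum_i(x_i-1)^m$, so that all the operators \eqref{eq:intro} act
on a space which does not depend on $N$. In these coordinates the generating series of
\eqref{eq:intro} is the residue of a difference quotient with step of order $1/N$. The limit is
therefore of first order. It equals $A_k+B_k$, where $A_k$ multiplies by a linear form in the $y_m$,
and $B_k$ is a derivation with constant coefficients. Operators of this kind obey the Wick formula,
with covariance $[B_k,A_l]$. No cumulants, graphs, paths or changes of observables are needed.

\subsection{Organization of the article}

Section \ref{sec:results} states the theorems. Section \ref{sec:moments} contains two exact formulas
for finite $N$, and Section \ref{sec:limit} finds the limit of \eqref{eq:intro}. The commutator is
computed in Section \ref{sec:cov}, and Section \ref{sec:normal} completes the proofs.

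\subsection{Notation}

We write $1^N=(1,\dots,1)$, $\pa_i=\pa/\pa x_i$ and $V=\prod_{1\le i<j\le N}(x_i-x_j)$. Contours are
positively oriented. The constant term of a formal power series $f$ is denoted by $\langle f\rangle$.
Convergence of formal power series always means convergence of each coefficient. Multiplication is
continuous in this sense, and so is the exponential of a series without constant term.

\section{Main results}\label{sec:results}

\subsection{Preliminaries}

Let $\GT_N$ be the set of \emph{signatures}, that is, integer tuples $\la=(\la_1\ge\dots\ge\la_N)$.
The Schur function and its normalization are
\[
 s_\la=V^{-1}\det\bigl[x_i^{\la_j+N-j}\bigr]_{i,j=1}^N,\qquad \chi_\la=s_\la/s_\la(1^N).
\]
The \emph{Schur generating function} of a probability measure $\rho_N$ on $\GT_N$ is
\[
 S_N(x_1,\dots,x_N)=\sum_{\la\in\GT_N}\rho_N(\la)\,\chi_\la(x_1,\dots,x_N).
\]
As in \cite{BG18}, all such series are assumed to converge uniformly in a complex neighborhood of
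$1^N$, which may depend on $N$. Since $S_N(1^N)=1$, the function $\log S_N$ is holomorphic near $1^N$
and vanishes at $1^N$.

\subsection{Main result: CLT for one level}

\begin{definition}[{\cite[Definitions 2.5 and 2.6]{BG18}}]\label{def:appr}
The sequence $\rho_N$, or $S_N$, is \textbf{appropriate} if there are real numbers $c_k$ and
$d_{k,l}$, $k,l\ge1$, for which the following hold as $N\to\infty$.
\begin{enumerate}[(i)]
\item $N^{-1}(\pa_1^k\log S_N)(1^N)\to c_k$.
\item $(\pa_1^k\pa_2^l\log S_N)(1^N)\to d_{k,l}$.
\item $(\pa_{i_1}\cdots\pa_{i_s}\log S_N)(1^N)\to0$ whenever $i_1,\dots,i_s$ take at least three
distinct values.
\item The following series converge for small $z$ and $w$:
\[
 F(1+z)=\sum_{k\ge1}\frac{c_k\,z^{k-1}}{(k-1)!},\qquad
 G(1+z,1+w)=\sum_{k,l\ge1}\frac{d_{k,l}\,z^{k-1}w^{l-1}}{(k-1)!\,(l-1)!}.
\]
\end{enumerate}
For an appropriate sequence we put
\[
 \FF(z)=\frac1z+1+(1+z)F(1+z),\qquad Q(z,w)=G(1+z,1+w)+\frac1{(z-w)^2}.
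\]
\end{definition}

The symmetry of $S_N$ forces $d_{k,l}=d_{l,k}$.

\begin{theorem}[{\cite[Theorem 2.8]{BG18}}]\label{thm:main}
Let $\rho_N$ be appropriate and let $\la$ have law $\rho_N$. As $N\to\infty$, all joint moments of
the random variables
\[
 \xi_k=N^{-k}\bigl(p_k(\la)-\E p_k(\la)\bigr),\qquad k\ge1,
\]
converge to those of a centered Gaussian family with covariance
\begin{equation}\label{eq:cov}
 C_{k,l}=\frac1{(2\pi\ii)^2}\oint_{|z|=\ep}\oint_{|w|=2\ep}\FF(z)^k\,\FF(w)^l\,Q(z,w)\,dw\,dz,
\end{equation}
where $\ep>0$ is small.
\end{theorem}

\subsection{Main result: CLT for several levels}\label{sec:several}

Fix $h\ge1$, and let $n_1\le\dots\le n_h$ be integers which depend on $N$ and tend to infinity. For
each $r$ let $g_r$ be the Schur generating function of a probability measure on $\GT_{n_r}$, also
depending on $N$. Consider the Markov chain $\la^{(h)}\to\dots\to\la^{(1)}$, with
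$\la^{(r)}\in\GT_{n_r}$, in which $\la^{(h)}$ has Schur generating function $g_h$, and the law of
$\la^{(r)}$ given $\la^{(r+1)}$ has Schur generating function
\begin{equation}\label{eq:transition}
 g_r(x_1,\dots,x_{n_r})\;\chi_{\la^{(r+1)}}(x_1,\dots,x_{n_r},1,\dots,1).
\end{equation}
Such a law exists because the branching and Littlewood--Richardson coefficients are nonnegative
\cite[Sections I.5 and I.9]{M}. The Schur generating function $H_r$ of $\la^{(r)}$ is then given by
\begin{equation}\label{eq:H}
 H_h=g_h,\qquad H_r=g_r\cdot H_{r+1}(x_1,\dots,x_{n_r},1,\dots,1).
\end{equation}

\begin{theorem}\label{thm:multi}
Suppose that each sequence $H_r$ satisfies Definition \ref{def:appr} with $n_r$ in place of $N$, and
let $F_r$, $\FF_r$, $Q_r$ be the associated functions. Then all joint moments of
\[
 \xi_{k,r}=n_r^{-k}\bigl(p_k(\la^{(r)})-\E p_k(\la^{(r)})\bigr),\qquad k\ge1,\quad 1\le r\le h,
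\]
converge to those of a centered Gaussian family. For $r\le r'$ the limiting covariance of $\xi_{k,r}$
and $\xi_{l,r'}$ is
\begin{equation}\label{eq:cov-multi}
 \frac1{(2\pi\ii)^2}\oint_{|z|=\ep}\oint_{|w|=2\ep}\FF_r(z)^k\,\FF_{r'}(w)^l\,Q_{r'}(z,w)\,dw\,dz .
\end{equation}
\end{theorem}

\begin{remark}
Take $n_r=\lfloor a_rN\rfloor$. If all $g_r$ are appropriate, then so are all $H_r$, as one sees by
taking logarithms in \eqref{eq:H}. After multiplying $\xi_{k,r}$ by $(n_r/N)^k\to a_r^k$ we get
\cite[Theorem 2.11]{BG18}. The case $n_1=\dots=n_h=N$ is \cite[Theorem 2.10]{BG18}. The case $a_h=1$,
$g_1=\dots=g_{h-1}=1$, in which $F_r=F_h/a_r$ and $Q_r=Q_h$, is \cite[Theorem 2.9]{BG18}.
\end{remark}

\section{Formula for moments}\label{sec:moments}

In this section $N$ is fixed.

\subsection{Differential operators}

Put $u_i=x_i-1$, and let $\Lambda_N$ be the ring of symmetric formal power series in
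$u_1,\dots,u_N$. We identify a symmetric function holomorphic near $1^N$ with its Taylor series. For
$k\ge0$ define
\[
 \D_kf=V^{-1}\sum_{i=1}^N(x_i\pa_i)^k\,(Vf).
\]
The polynomial $V$ is homogeneous in $u$ and divides every antisymmetric polynomial, while
$x_i\pa_i=(1+u_i)\pa_i$ lowers degrees in $u$ by at most one. So $\D_k$ acts on $\Lambda_N$ and
lowers degrees by at most $k$. In particular it is continuous. The exponents of each monomial of
$Vs_\la$ are the numbers $\la_j+N-j$ in some order, whence
\begin{equation}\label{eq:eigen}
 \D_k\chi_\la=p_k(\la)\,\chi_\la .
\end{equation}

\begin{lemma}\label{lem:moments}
All joint moments of the $p_k$ under $\rho_N$ are finite, and
\[
 \E\,[\,p_{k_1}\cdots p_{k_s}]=\langle\D_{k_1}\cdots\D_{k_s}S_N\rangle .
\]
\end{lemma}

\begin{proof}
Uniform convergence near $1^N$ implies that the series defining $S_N$ converges in $\Lambda_N$. Apply
the continuous operators $\D_{k_j}$ term by term, use \eqref{eq:eigen}, and take the constant term.
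The resulting series converges absolutely, because the same argument with each $k_j$ used twice shows
that $\E(p_{k_1}\cdots p_{k_s})^2<\infty$.
\end{proof}

\subsection{A residue formula}

Let $\Lambda=\R[[y_1,y_2,\dots]]$, with $\deg y_m=m$. The power sums freely generate the ring of
symmetric functions over $\R$ \cite[Section I.2]{M}. So, setting $y_m=\sum_{i\ge1}u_i^m$, we may view
$\Lambda$ as the ring of symmetric formal series in infinitely many variables $u_1,u_2,\dots$.
Setting $u_i=0$ for $i>N$ gives a homomorphism $\pi_N:\Lambda\to\Lambda_N$ which preserves constant
terms.

We need two more variables $t$ and $z$. Computations take place in the ring of formal power series
\[
 \Omega=\R\bigl[\bigl[\,z,\ t/z,\ y_1/z,\ y_2/z^2,\ y_3/z^3,\dots\bigr]\bigr],
\]
which contains $\Lambda[[t]]$. Write $\Res_z$ for the coefficient of $z^{-1}$. This is a continuous
$\Lambda[[t]]$-linear map from $\Omega$ to $\Lambda[[t]]$. Set
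\[
 q=e^{t/N},\qquad \tz=q(1+z)-1,\qquad \delta_m=\tz^m-z^m,\qquad
 K=\sum_{m\ge1}\frac{y_m}{m}\bigl(z^{-m}-\tz^{-m}\bigr).
\]
The ratio $\tz/z=1+(1+z)(q-1)/z$ lies in $\Omega$ and has constant term $1$. Hence $K\in\Omega$ and
$y_m+\delta_m\in z^m\Omega$. For $f\in\Lambda$ the substitution
$f(y+\delta)=f(y_1+\delta_1,y_2+\delta_2,\dots)$ is therefore an element of $\Omega$, and
\begin{equation}\label{eq:finite}
 \text{the terms of $f$ of degree at least $d$ contribute to $f(y+\delta)$ an element of $z^d\Omega$.}
\end{equation}
Thus a given coefficient of $f(y+\delta)$ involves only a finite set of coefficients of $f$, and this
set can be chosen independently of $N$.

\begin{lemma}\label{lem:residue}
For every $f\in\Lambda$,
\begin{equation}\label{eq:residue}
 (q-1)\sum_{k\ge0}\frac{t^k}{k!\,N^k}\,\D_k\pi_Nf
 =\pi_N\Res_z\left[\frac{(\tz/z)^N}{1+z}\,e^{K}f(y+\delta)\right].
\end{equation}
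\end{lemma}

\begin{proof}
Both sides are continuous in $f$, so we may assume that $f$ is a polynomial. Let $t$ and
$u_1,\dots,u_N$ be small complex numbers, the $u_j$ distinct, and put $y_m=\sum_{j\le N}u_j^m$. The
operator $\exp(\frac tN x_i\pa_i)$ replaces $x_i$ by $qx_i$. Hence the left side of
\eqref{eq:residue} equals
\[
 (q-1)\sum_{i=1}^N\ \prod_{j\ne i}\frac{qx_i-x_j}{x_i-x_j}\,(\pi_Nf)\Big|_{x_i\to qx_i}
 =\frac1{2\pi\ii}\oint_{|z|=1/2}\ \prod_{j=1}^N\frac{\tz-u_j}{z-u_j}\;f(y+\delta)\,\frac{dz}{1+z},
\]
where the substitution $x_i\to qx_i$ is made in $\pi_Nf$ only. Indeed, the $i$th summand is the
residue at $z=u_i$: at this point $\tz=qx_i-1$, so $(\tz-u_i)/(1+z)=q-1$, and $y_m+\delta_m$ is the
$m$th power sum with $u_i$ replaced by $qx_i-1$. On the contour, expanding $\log(1-u_j/\tz)$ and
$\log(1-u_j/z)$ gives
\[
 \prod_{j=1}^N\frac{\tz-u_j}{z-u_j}=(\tz/z)^Ne^{K}.
\]
The Taylor series of the integrand in $t$ and $u$ converges uniformly on the contour, and its
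coefficients have no pole in $|z|\le 1/2$ other than $z=0$. Integrating term by term gives
\eqref{eq:residue}.
\end{proof}

\section{Asymptotics of the operators}\label{sec:limit}

From now on $\rho_N$ is an appropriate sequence.

\subsection{Centered operators}

Expand $\log S_N$ in monomial symmetric polynomials of $u_1,\dots,u_N$. The coefficient of the one
indexed by a partition $(\mu_1,\dots,\mu_j)$ is
\[
 \frac{(\pa_1^{\mu_1}\cdots\pa_j^{\mu_j}\log S_N)(1^N)}{\mu_1!\cdots\mu_j!}.
\]
Let $L_N\in\Lambda$ be the same combination of monomial symmetric functions in infinitely many
variables, so that $\pi_Ne^{L_N}=S_N$. The partition with the single part $k$ corresponds to $y_k$.
Collecting all longer partitions in $R_N$, we write
\begin{equation}\label{eq:L}
 L_N=N\sum_{k\ge1}\frac{c_k^{(N)}}{k!}\,y_k+R_N,\qquad \langle R_N\rangle=0 .
\end{equation}
Conditions (i)--(iii) of Definition \ref{def:appr} say that $c_k^{(N)}\to c_k$ and
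\begin{equation}\label{eq:R}
 R_N\longrightarrow R=\sum_{k,l\ge1}\frac{d_{k,l}}{k!\,l!}\sum_{i<j}u_i^ku_j^l
 =\frac12\sum_{k,l\ge1}\frac{d_{k,l}}{k!\,l!}\,(y_ky_l-y_{k+l}).
\end{equation}
Each graded component of $\Lambda$ is finite-dimensional, so it does not matter in which basis this
convergence is understood.

Introduce two elements of $\Omega$,
\[
 W_N=(\tz/z)^Ne^{L_N(\delta)},\qquad \Delta_N=K+R_N(y+\delta)-R_N(y)-R_N(\delta).
\]
The first does not involve $y$. The second vanishes at $y=0$, and also at $t=0$. Define linear
operators $\X^{(N)}_k$ on $\Lambda$ by
\begin{equation}\label{eq:X}
 (q-1)\sum_{k\ge0}\frac{t^k}{k!}\,\X^{(N)}_kf
 =\Res_z\left[\frac{W_N}{1+z}\Bigl(e^{\Delta_N}f(y+\delta)-f(y)\Bigr)\right].
\end{equation}
The right side vanishes at $t=0$, so it is divisible by $q-1$. Since $(q-1)(1+z)=\tz-z$, this is the
difference quotient mentioned in the introduction. The next lemma identifies $\X_k^{(N)}$ with the
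operator \eqref{eq:intro}.

\begin{lemma}\label{lem:centered}
For every $f\in\Lambda$,
\begin{equation}\label{eq:intertwine}
 N^{-k}(\D_k-\E p_k)\,(S_N\,\pi_Nf)=S_N\,\pi_N\X^{(N)}_kf .
\end{equation}
Consequently,
\begin{equation}\label{eq:product}
 \E\,[\,\xi_{k_1}\cdots\xi_{k_s}]=\bigl\langle\X^{(N)}_{k_1}\cdots\X^{(N)}_{k_s}1\bigr\rangle .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:L}, $L_N-R_N$ is linear in $y$, and so $K+L_N(y+\delta)-L_N(y)=L_N(\delta)+\Delta_N$.
Apply Lemma \ref{lem:residue} to $e^{L_N}f$ and divide by $S_N=\pi_Ne^{L_N}$:
\begin{equation}\label{eq:conj}
 (q-1)\sum_{k\ge0}\frac{t^k}{k!\,N^k}\,S_N^{-1}\D_k(S_N\,\pi_Nf)
 =\pi_N\Res_z\left[\frac{W_N}{1+z}\,e^{\Delta_N}f(y+\delta)\right].
\end{equation}
For $f=1$ and $u=0$ this reads, by Lemma \ref{lem:moments},
\begin{equation}\label{eq:mean}
 (q-1)\sum_{k\ge0}\frac{t^k}{k!\,N^k}\,\E p_k=\Res_z\frac{W_N}{1+z}.
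\end{equation}
Multiply \eqref{eq:mean} by $\pi_Nf$ and subtract it from \eqref{eq:conj} to get
\eqref{eq:intertwine}. Iterating \eqref{eq:intertwine}, starting from $f=1$, and using Lemma
\ref{lem:moments} gives \eqref{eq:product}.
\end{proof}

\subsection{The limit}

Set
\[
 A(z)=\sum_{m\ge1}y_m\Bigl(z^{-m-1}+\sum_{j\ge1}\frac{d_{j,m}\,z^{j-1}}{(j-1)!\,m!}\Bigr),\qquad
 B(z)=\sum_{m\ge1}m\,z^{m-1}\frac{\pa}{\pa y_m},
\]
and
\[
 A_k=\Res_z\FF(z)^kA(z),\qquad B_k=\Res_z\FF(z)^kB(z).
\]
Then $A_k\in\Lambda$ is linear in $y$ and has no constant term; we let it act by multiplication. As
$\FF$ has a simple pole at $0$, the operator $B_k$ is a combination of
$\pa/\pa y_1,\dots,\pa/\pa y_k$ with constant coefficients.

\begin{proposition}\label{prop:limit}
If $f_N\to f$ in $\Lambda$, then $\X^{(N)}_kf_N\to(A_k+B_k)f$ for every $k$.
\end{proposition}

\begin{proof}
Put $\tau=t(1+z)$. From $N(q-1)\to t$ we get $N(\tz/z-1)\to\tau/z$ in $\Omega$, and hence
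\[
 N\log(\tz/z)\to\frac{\tau}{z},\qquad N\delta_m\to\tau\,mz^{m-1},\qquad
 NK\to\tau\sum_{m\ge1}y_mz^{-m-1}.
\]
The second of these limits gives
\begin{equation}\label{eq:taylor}
 N\bigl(f_N(y+\delta)-f_N(y)\bigr)\to\tau B(z)f .
\end{equation}
Indeed, for a fixed monomial in place of $f_N$ this is the product rule, and by \eqref{eq:finite}
each coefficient involves only finitely many monomials.

Now apply \eqref{eq:taylor} to $R_N\to R$, both for general $y$ and at $y=0$. By \eqref{eq:R} and the
symmetry of $d_{j,m}$, the derivative $\pa R/\pa y_j$ is a constant plus
$\sum_m d_{j,m}y_m/(j!\,m!)$. Therefore
\[
 N\Delta_N\to\tau\Bigl(\sum_{m\ge1}y_mz^{-m-1}+B(z)R-\bigl(B(z)R\bigr)\big|_{y=0}\Bigr)=\tau A(z).
\]
It follows that $\Delta_N\to0$ and $N(e^{\Delta_N}-1)\to\tau A(z)$. Together with \eqref{eq:taylor},
this yields
\[
 N\Bigl(e^{\Delta_N}f_N(y+\delta)-f_N(y)\Bigr)\to\tau\bigl(A(z)+B(z)\bigr)f .
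\]
Next, $R_N(\delta)\to0$ by \eqref{eq:taylor} at $y=0$. So \eqref{eq:L} gives
$L_N(\delta)\to\tau F(1+z)$, and
\begin{equation}\label{eq:W}
 W_N\to\exp\bigl(\tau/z+\tau F(1+z)\bigr)=e^{t\FF(z)}.
\end{equation}
Multiply \eqref{eq:X} by $N/t$ and insert the last two limits. Since $N(q-1)/t$ is an invertible
series tending to $1$, we obtain
\[
 \sum_{k\ge0}\frac{t^k}{k!}\,\X^{(N)}_kf_N\to\Res_z\Bigl[e^{t\FF(z)}\bigl(A(z)+B(z)\bigr)f\Bigr].
\]
It remains to compare the coefficients of $t^k$.
\end{proof}

\begin{remark}
The limit of the means comes out along the way: \eqref{eq:mean} and \eqref{eq:W} give
$N^{-k-1}\E p_k\to\frac1{k+1}\Res_z\bigl[\FF(z)^{k+1}/(1+z)\bigr]$, in agreement with
\cite[Theorem 2.4]{BG18}.
\end{remark}

\section{Computation of covariance}\label{sec:cov}

\begin{lemma}\label{lem:commutator}
The commutator $[B_k,A_l+B_l]$ is multiplication by the constant $C_{k,l}$ of \eqref{eq:cov}.
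\end{lemma}

\begin{proof}
The operators $B_k$ and $B_l$ commute, and $[B_k,A_l]$ is multiplication by the derivative of the
linear form $A_l$ along $B_k$. This derivative is
$\Res_z\Res_w\FF(z)^k\FF(w)^l\,B(z)A(w)$, where
\[
 B(z)A(w)=\sum_{m\ge1}\frac{m\,z^{m-1}}{w^{m+1}}
 +\sum_{m,j\ge1}\frac{d_{j,m}\,z^{m-1}w^{j-1}}{(m-1)!\,(j-1)!}.
\]
On the contours $|z|=\ep$, $|w|=2\ep$ the first series converges uniformly to $(z-w)^{-2}$. By
condition (iv), the second converges uniformly to $G(1+z,1+w)$. Their sum is $Q(z,w)$, and integrating
term by term turns the double residue into \eqref{eq:cov}.
\end{proof}

\section{Asymptotic normality}\label{sec:normal}

\subsection{Gaussianity: Theorem \ref{thm:main}}\label{sec:wick}

Fix $k_1,\dots,k_s\ge1$ and write $X_j=A_{k_j}+B_{k_j}$. Formula \eqref{eq:product} and $s$
applications of Proposition \ref{prop:limit}, from right to left, give
\[
 \lim_{N\to\infty}\E\,[\,\xi_{k_1}\cdots\xi_{k_s}]=\langle X_1\cdots X_s1\rangle .
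\]
We have $\langle A_{k_1}f\rangle=0$ for every $f$, so $X_1$ may be replaced by $B_{k_1}$. Move
$B_{k_1}$ to the right using Lemma \ref{lem:commutator}, until it annihilates $1$. The result is
\[
 \langle X_1\cdots X_s1\rangle
 =\sum_{j=2}^sC_{k_1,k_j}\,\langle X_2\cdots X_{j-1}X_{j+1}\cdots X_s1\rangle .
\]
By induction on $s$, the limit equals $\sum_P\prod_{\{i<j\}\in P}C_{k_i,k_j}$, where $P$ runs over
the pairings of $\{1,\dots,s\}$; for odd $s$ the sum is empty. The case $s=2$ shows that
$(C_{k,l})$ is a limit of covariance matrices, hence symmetric and nonnegative definite. By the Wick
formula, the sums over pairings are the joint moments of the centered Gaussian family with this
covariance. Theorem \ref{thm:main} is proved. \qed

\subsection{Gaussianity: Theorem \ref{thm:multi}}

We first justify the expectations used below. By \cite[(I.5.12)]{M}, for $\la\in\GT_n$ the function
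$\chi_\la$ is a convex combination of monomials whose exponents lie in $[\la_n,\la_1]$. This has two
consequences. First, a Schur generating function converges uniformly near $1^n$ as soon as it
converges at the nearby positive points, where all its terms are nonnegative. So the series
\eqref{eq:transition} and \eqref{eq:H} satisfy our standing assumption. Second, each Taylor
coefficient of $\chi_\la$ at $1^n$ is bounded by a polynomial in $p_2(\la)$. By Lemma
\ref{lem:moments}, the expectations below therefore converge absolutely, coefficient by coefficient.

Let $\X_{k,r}$ be the operator \eqref{eq:X} built from $H_r$, with $n_r$ in place of $N$. For all $r$
these operators act on the same ring $\Lambda$. Fix $k_1,\dots,k_s$ and levels $r_1\le\dots\le r_s$,
and put $r_{s+1}=h$. We claim that for $1\le j\le s+1$ and $r\le r_j$,
\begin{equation}\label{eq:multi}
 \E\bigl[\xi_{k_j,r_j}\cdots\xi_{k_s,r_s}\,\chi_{\la^{(r)}}\bigr]
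 =H_r\;\pi_{n_r}\bigl(\X_{k_j,r_j}\cdots\X_{k_s,r_s}1\bigr).
\end{equation}
For $j=s+1$ the products are empty and this is the definition of $H_r$. The other cases follow by
downward induction, using two steps.
\begin{itemize}
\item To pass from $j+1$ to $j$ at level $r=r_j$, apply
$n_r^{-k_j}\bigl(\D_{k_j}-\E p_{k_j}(\la^{(r)})\bigr)$ to both sides. Use \eqref{eq:eigen} on the
left and \eqref{eq:intertwine} on the right.
\item To pass from level $r+1\le r_j$ to level $r$, set $x_i=1$ for $i>n_r$ and multiply by $g_r$.
Use \eqref{eq:transition} and the Markov property on the left. On the right use \eqref{eq:H}, and
note that the substitution turns $\pi_{n_{r+1}}$ into $\pi_{n_r}$.
\end{itemize}
The constant term of \eqref{eq:multi} for $j=1$ is
\[
 \E\,[\,\xi_{k_1,r_1}\cdots\xi_{k_s,r_s}]=\langle\X_{k_1,r_1}\cdots\X_{k_s,r_s}1\rangle .
\]
The proof of Proposition \ref{prop:limit} applies along any sequence in which the number of
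variables tends to infinity. So it applies to $\X_{k,r}$, with limit $A_{k,r}+B_{k,r}$ built from
$\FF_r$ and the numbers $d_{j,m}$ of level $r$. The series $B(z)$ is the same for all levels. Hence
the computation in Lemma \ref{lem:commutator} shows that $[B_{k,r},A_{l,r'}+B_{l,r'}]$ equals
\eqref{eq:cov-multi}. The argument of Section \ref{sec:wick} now applies unchanged. It moves each
derivation only past operators to its right, so only commutators with $r\le r'$ occur. Theorem
\ref{thm:multi} follows. \qed

\begin{thebibliography}{AMOS}

\bibitem[A]{A} A.~Ahn, \emph{Airy point process via supersymmetric lifts}, arXiv:2009.06839.

\bibitem[AMOS]{AMOS} H.~Awata, Y.~Matsuo, S.~Odake, J.~Shiraishi, \emph{Collective field theory,
Calogero--Sutherland model and generalized matrix models}, Phys. Lett. B \textbf{347} (1995), 49--55.

\bibitem[BC]{BC} A.~Borodin, I.~Corwin, \emph{Macdonald processes}, Probab. Theory Related Fields
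\textbf{158} (2014), 225--400. arXiv:1111.4408.

\bibitem[BG15]{BG15} A.~Bufetov, V.~Gorin, \emph{Representations of classical Lie groups and
quantized free convolution}, Geom. Funct. Anal. \textbf{25} (2015), 763--814.

\bibitem[BG18]{BG18} A.~Bufetov, V.~Gorin, \emph{Fluctuations of particle systems determined by
Schur generating functions}, Adv. Math. \textbf{338} (2018), 702--781. arXiv:1604.01110.

\bibitem[BG19]{BG19} A.~Bufetov, V.~Gorin, \emph{Fourier transform on high-dimensional unitary
groups with applications to random tilings}, Duke Math. J. \textbf{168} (2019), 2559--2649.
arXiv:1712.09925.

\bibitem[HO]{HO} A.~Hora, N.~Obata, \emph{Quantum Probability and Spectral Analysis of Graphs},
Springer, 2007.

\bibitem[H]{H} J.~Huang, \emph{Law of large numbers and central limit theorems by Jack generating
functions}, arXiv:1807.09928.

\bibitem[K]{K} S.~Koshida, \emph{Free field approach to the Macdonald process}, arXiv:1905.07087.

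\bibitem[Ma]{M} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, second edition,
Oxford University Press, 1995.

\bibitem[Mo]{Moll} A.~Moll, \emph{Random partitions and the quantum Benjamin--Ono hierarchy},
arXiv:1508.03063.

\bibitem[X]{X} J.~Xu, \emph{Central Limit Theorem for continuous $N$-particle systems in fixed- and
high-temperature: single level}, arXiv:2610.27166.

\end{thebibliography}

\end{document}
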